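\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Unit Acquisition in Sparse Graphs]{The Unit Acquisition Number of Trees and of Graphs of Maximum Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place one chip on every vertex of a graph $G$, and allow a vertex to pass a chip to any neighbour that holds at least as many chips as it does. The unit acquisition number $a_u(G)$ is the smallest number of vertices on which the chips can be gathered. We prove that deciding whether $a_u(G)=1$ is NP-complete, even for trees. We also prove that if $G$ has maximum degree at most $4$, then no vertex can collect more than an absolute constant number of chips, a statement known to fail for maximum degree $5$. These results answer the three questions of Johnson, Raleigh, Wenger, and West.
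\end{abstract}

\maketitle

\section{Introduction}

Acquisition problems ask how far a resource that is spread over a network can be concentrated, when a site may only hand it to a neighbour that is at least as rich. They were introduced by Lampert and Slater~\cite{LS}. In this paper, we study the version in which the resource comes in indivisible units that travel one at a time.

Every vertex of a finite graph $G$ starts with weight $1$. A \textbf{unit acquisition move} picks adjacent vertices $u$ and $v$ whose current weights satisfy $1\le w(u)\le w(v)$, and shifts one unit from $u$ to $v$. A sequence of such moves is a \textbf{protocol}. The \textbf{unit acquisition number} $a_u(G)$ is the least number of vertices of positive weight that a protocol can leave, and a protocol is \textbf{successful} if it leaves just one. If every move must shift the entire weight of $u$, we obtain the \textbf{total acquisition number} $a_t(G)$. If a move may shift any positive real amount, we obtain the \textbf{fractional acquisition number} $a_f(G)$.

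\medskip

\noindent\textbf{Example:} Take a path $q,p,s,z,q'$ and attach one leaf to each of its vertices. This tree has no successful protocol~\cite{JRWW}. Now attach a second leaf to $p$. Let $p$, $s$ and $z$ absorb one leaf each, move one unit from $p$ to $s$, and let $p$ absorb its second leaf. The path now carries the weights $1,2,3,2,1$, and everything can be brought to $s$, one unit at a time. Note that the weight of $p$ fell back to $1$, and that $p$ had to empty another neighbour in order to recover. This effect is central to both of our proofs.

\medskip

For total and fractional acquisition, the basic questions are well understood. Slater and Wang~\cite{SW} proved that deciding whether $a_t(G)=1$ is NP-complete, while LeSaulnier {\em et al.}~\cite{LPWWW} characterized the trees with $a_t(T)=1$ and showed how to recognize them in polynomial time. Under total moves a vertex of degree $d$ collects weight at most $2^d$, so $a_t(G)\ge |V(G)|/2^{\Delta(G)}$~\cite{LS}. Wenger~\cite{Wen} determined $a_f(G)$ for every graph. In particular, $a_f(G)=1$ whenever $G$ is connected and $\Delta(G)\ge 3$.

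Much less is known about unit moves. Johnson, Raleigh, Wenger, and West~\cite{JRWW} characterized the caterpillars with $a_u(T)=1$ and gave a linear-time algorithm that computes $a_u$ on caterpillars. They noted that no weight can exceed $10$ if $\Delta(G)\le 3$, and they constructed arbitrarily large trees with $\Delta(T)=5$ and $a_u(T)=1$. They left three questions open.
\begin{enumerate}
\item How hard is it to decide whether $a_u(G)=1$?
\item Do the trees with $a_u(T)=1$ have a simple characterization?
\item Is the order of a graph with $\Delta(G)=4$ and $a_u(G)=1$ bounded?
\end{enumerate}

\medskip

Our first theorem deals with the first two questions.

\begin{theorem}\label{thm:trees}
It is NP-complete to decide whether a given graph $G$ satisfies $a_u(G)=1$. This remains true if $G$ is a tree from which one can delete the vertices of a path so that every remaining component is a caterpillar.
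\end{theorem}

These trees have pathwidth at most $2$. Connected graphs of pathwidth $1$ are caterpillars, so the hardness starts right after the class solved in~\cite{JRWW}. Unit acquisition is thus the only one of the three variants for which the problem is NP-complete on trees (assuming $\mathrm{P}\ne\mathrm{NP}$). Under the usual assumptions, the second question has a negative answer.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, the trees with $a_u(T)=1$ have no characterization that can be tested in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, they cannot be characterized by the absence of obstructions that can be verified in polynomial time.
\end{corollary}

Our second theorem answers the third question affirmatively, as the authors of~\cite{JRWW} expected. The question was open even for trees, and it does not obviously reduce to that case, since a successful protocol may need all edges of a cycle~\cite{JRWW}.

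\begin{theorem}\label{thm:four}
There is an absolute constant $C$ such that, in every protocol on every graph $G$ with $\Delta(G)\le 4$, all weights are at most $C$. In particular, $a_u(G)\ge |V(G)|/C$.
\end{theorem}

For instance, square grids and $4$-regular graphs have unit acquisition number linear in their order. The proof gives $C=10^{74}$. We have not tried to optimize this value, and we do not decide whether the truth is near $250$, as suggested in~\cite{JRWW}. Together with the construction from that paper, we obtain the exact degree at which the behaviour changes.

\begin{corollary}
There are arbitrarily large graphs with $\Delta(G)\le d$ and $a_u(G)=1$ if and only if $d\ge 5$.
\end{corollary}

Section~\ref{sec:prep} fixes the notation and collects general facts about protocols. We prove Theorem~\ref{thm:trees} in Section~\ref{sec:trees} and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

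\section{Notation and Preliminaries}\label{sec:prep}

This section contains the tools for both proofs. We first describe how to move weight along paths of increasing weights. We then prove two lemmas saying that long journeys require many chips: a precise one for caterpillars, and a rougher one that holds in every graph.

\subsection{Notation and Convention}

We write $[n]=\{1,\dots,n\}$ and $(a)_+=\max\{a,0\}$. A vertex is \textbf{living} if its weight is positive and \textbf{dead} otherwise. A dead vertex takes part in no further move.

Following~\cite{JRWW}, we view the weight of a vertex as a stack of \textbf{chips}. A move takes the top chip of the sender and puts it on top of the stack of the receiver. The $k$th chip from the bottom at $v$ has \textbf{height} $k$ and occupies the \textbf{slot} $(v,k)$. The rule $w(u)\le w(v)$ says precisely that \emph{the height of a chip increases whenever it moves}.

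\subsection{Ramps}

A path $y_0,\dots,y_k$ is a \textbf{ramp} if
$$
1\le w(y_0)\le w(y_1)<w(y_2)<\dots<w(y_k).
$$
A chip can be carried along a ramp from $y_0$ to $y_k$, after which all other weights are as before. A rooted tree with positive weights is \textbf{ascending}~\cite{JRWW} if the path from each vertex to the root is a ramp. Spending spare leaves to create ramps is a technique used in~\cite{JRWW}, and by Georgiou, Kundu, and Pra\l{}at~\cite{GKP} for random graphs. We need it in the following form.

\begin{lemma}\label{lem:ramps}
The following operations are possible.
\begin{enumerate}
\item Let $F$ be a subtree whose weights are positive and strictly increase along every path of $F$ that starts at a vertex $y$. Then the weights on $F$ can be raised by any prescribed non-negative integers, at the cost of one leaf of weight $1$, adjacent to $y$ and outside $F$, for each unit. We call this \textbf{raising from $y$}.
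\item On a ramp $y_0,\dots,y_k$, the weights of $y_0,\dots,y_{k-1}$ can be lowered to any prescribed non-negative integers, with the surplus going to $y_k$.
\item All weight of an ascending tree can be moved to its root.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), serve the vertices of $F$ in order of decreasing distance from $y$. For (ii), treat $y_0,y_1,\dots$ in this order. For (iii), empty the vertices in order of decreasing distance from the root. In each case every chip travels along a ramp.
\end{proof}

\subsection{Successful Protocols on Trees}

We begin with some simple constraints.

\begin{lemma}\label{lem:basic}
The following hold throughout a successful protocol on a tree $T$ with at least three vertices.
\begin{enumerate}
\item The living vertices induce a connected subgraph.
\item No chip moves onto a leaf of $T$.
\item Suppose that $y$ has received a chip at some point, that its current weight is $1$, and that at least two components of $T-y$ hold chips. Then one component of $T-y$ holds no chip and another holds exactly one.
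\end{enumerate}
\end{lemma}

\begin{proof}
Chips separated by a dead vertex never meet, which gives (i). The first move onto a leaf would kill its neighbour and cut off two chips from the others, which gives (ii).

For (iii), the first chip that $y$ received came from a neighbour of weight $1$. That neighbour died, so by (i) its component is empty. Moreover, some future move must involve $y$; consider the first one. By (i), $y$ is not its sender. Hence $y$ receives a chip from a neighbour of weight $1$, and by (i) this is the only chip in the component of that neighbour. Until this move, the number of chips in each component stays the same.
\end{proof}

The next lemma is a one-sided variant of the pyramid condition for caterpillars from~\cite{JRWW}. Its proof adapts the count of empty slots used there.

\begin{lemma}\label{lem:pyramid}
Let $u_0,\dots,u_{\ell+1}$ be a path in a tree $T$, where $\ell\ge1$, and let $P=\{u_0,\dots,u_\ell\}$. Suppose that $u_0$ is a leaf, and so are all neighbours of $u_1,\dots,u_\ell$ off the path. Let $h_0=0$, and let $h_1,\dots,h_\ell$ be integers with $1\le h_k\le k$ and $|h_k-h_{k-1}|\le1$. Call the slots $(u_k,i)$ with $1\le i\le h_k$ \textbf{marked}. In a successful protocol, by the time all of $P$ is dead, at least $\sum_{k=1}^{\ell}(h_k-1)$ chips that started outside $P$ have visited a marked slot.
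\end{lemma}

\begin{proof}
Since heights increase and $|h_k-h_{k-1}|\le 1$,
\begin{equation}\label{eq:marked}
\text{a move within $P$ that ends in a marked slot also starts in one.}
\end{equation}
Let $\rho$ be the smallest $k\le\ell$ with $w(u_k)>k$. Initially $\rho=0$. While $\rho<\ell$, Lemma~\ref{lem:basic}~(ii) shows that $u_\rho$ can only send a chip to $u_{\rho\pm1}$, which then has weight at least $\rho+2$. So $\rho$ remains defined and grows by at most one per move. It therefore reaches $\ell$ before $P$ dies, and we stop the protocol when this first happens.

Let $X$ be the number of empty marked slots on $u_{\rho+1},\dots,u_\ell$. Let $Y$ be the number of chips that are currently outside $P$ and will visit a marked slot by the time we stop. We show that $Y-X$ never increases. First consider the effect of a move with $\rho$ held fixed.
\begin{itemize}
\item A move within $P$ does not change $Y$. If it fills a slot counted by $X$, then by~(\ref{eq:marked}) it empties a marked slot. That slot is not on $u_\rho$, whose top chip is unmarked, so it is now counted by $X$. Thus $X$ does not decrease.
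\item A move into $P$ does not increase $Y$. If it decreases $X$ by one, then it also decreases $Y$ by one.
\item A move out of $P$ goes from $u_\ell$ to $u_{\ell+1}$. If it starts in a marked slot, then $X$ grows by one and $Y$ by at most one. Otherwise, the chip can re-enter $P$ only in unmarked slots of $u_\ell$. By~(\ref{eq:marked}) it is not counted by $Y$, so neither number changes.
\item A move outside $P$ changes neither number.
\end{itemize}
Updating $\rho$ does not decrease $X$, because if $\rho$ grows by one, then the new $u_\rho$ has no empty marked slot. At the end $X=0$. Hence at the start $Y\ge X=\sum_{k=1}^\ell (h_k-1)$.
\end{proof}

\subsection{Open Processes}

An \textbf{open process} on a graph $H$ starts with empty stacks. Each of its finitely many steps is a unit acquisition move, or \textbf{creates} a new chip on top of a stack, or \textbf{discards} the top chip of a stack. The next lemma shows that chips cannot travel far where few chips are created. It is a local form of the fact that chains in the dominance order on partitions of $N$ have length $O(N^{3/2})$; see Greene and Kleitman~\cite{GK}.

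\begin{lemma}\label{lem:growth}
Consider an open process on $H$, a vertex $v$, and a positive integer $h$. Suppose that at most $N$ chips are created within distance $3h$ of $v$, where $N^2<h^3$. Then no other chip ever visits $v$.
\end{lemma}

\begin{proof}
Call a slot $(y,k)$ \textbf{inner} if $k+\dist(v,y)\le 3h$, and \textbf{upper} if it is inner and $k>h$. The quantity $k+\dist(v,y)$ never decreases along the trajectory of a chip. So at most $N$ chips ever occupy inner slots, and a chip that leaves the set of upper slots never returns to it.

Let $n_k$ be the number of occupied inner slots of height $k$. All slots below an occupied inner slot are occupied and inner, so $n_k\le N/k$. Put
$$
\Psi=\sum_{k>h}\binom{n_k}{2}.
$$
Let $N'\le N$ be the number of steps in which a chip enters the set of upper slots. Each of them increases $\Psi$ by at most $N/h-1$. Next, consider a move from an upper slot $(y,a)$ to an upper slot $(z,b+1)$, where $b\ge a$. Before the move, each vertex counted by $n_{b+1}$ is counted by $n_a$, while $y$ and $z$ are counted by $n_a$ but not by $n_{b+1}$. Hence $\Psi$ changes by $n_{b+1}-(n_a-1)\le-1$. No other step increases $\Psi$. Since $\Psi$ starts at $0$ and is never negative, the number of steps that fill an upper slot is at most
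\begin{equation}\label{eq:steps}
N'+N'(N/h-1)\le N^2/h<h^2.
\end{equation}

Suppose that a chip created at distance more than $3h$ from $v$ reaches $v$. For each $0\le j<h$, it visits a vertex $y_j$ at distance $j$ from $v$, and it does so at height more than $2h$. Thus each of the $h^2$ upper slots $(y_j,k)$ with $h<k\le 2h$ is filled at some time. This contradicts~(\ref{eq:steps}).
\end{proof}

\subsection{A Partition Problem}\label{sec:partition}

We reduce from the following problem. The input consists of positive integers $a_1,\dots,a_n,m,B$, written in unary, with $\sum_i a_i=mB$. The task is to decide whether there is a \textbf{balanced} map $f\colon[n]\to[m]$, that is, one with $\sum_{i:f(i)=j}a_i=B$ for all $j\in[m]$. This problem is NP-hard, since it contains \textsc{3-Partition}, which is NP-complete even for unary input~\cite{GJ}.

It will be convenient to express balance through inequalities. For $t\in[2m]$, let
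$$
S_t=B\sum_{j=1}^m j\,(t-j)_+ .
$$
Note that $S_1=0$ and $S_2=B$.

\begin{lemma}\label{lem:balanced}
If $f\colon[n]\to[m]$ satisfies $\sum_{i} a_i f(i)\,(t-f(i))_+\le S_t$ for all $t\in[2m]$, then $f$ is balanced.
\end{lemma}

\begin{proof}
Let $d_j=\sum_{i:f(i)=j}a_i-B$ and $F_t=\sum_{j=1}^m j\,(t-j)_+\,d_j$. We know that $\sum_j d_j=0$ and $F_t\le0$. Define $\varphi(y)=1/y$ for $1\le y\le m$ and $\varphi(y)=(2m-y)_+/m^2$ for $y\ge m$. This function is convex, and strictly convex on $[1,m]$. So the numbers $\theta_t=\varphi(t-1)-2\varphi(t)+\varphi(t+1)$ are non-negative for $2\le t\le 2m$, and positive for $2\le t\le m$. For every integer $j\ge1$,
$$
\sum_{t=2}^{2m}\theta_t\,(t-j)_+=\varphi(j),
$$
since both sides vanish for $j\ge 2m$ and have the same second differences. It follows that $\sum_t\theta_tF_t=\sum_jd_j=0$, and so $F_2=\dots=F_m=0$. These equations give $d_1=0,\dots,d_{m-1}=0$ in turn, and then $d_m=0$ as well.
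\end{proof}

\section{The proof of Theorem~\ref{thm:trees}}\label{sec:trees}

As observed in~\cite{JRWW}, each move increases the sum of the squares of the weights by at least $2$. A protocol on $G$ therefore has at most $|V(G)|^2/2$ moves, and our problem is in NP. To prove hardness, fix an instance $a_1,\dots,a_n,m,B$ of the problem from Subsection~\ref{sec:partition}.

\subsection{Big Picture}

We build a tree $T$ consisting of a path, the trunk, with leaves and long caterpillars, the arms, attached to it (Subsection~\ref{sec:building}). An arm has slightly too few leaves to form a ramp, so it must import chips before it can be emptied. A limited supply of suitable chips lies near the left end of the trunk. An ample supply lies at the right end, but behind $n$ locks modelled on the example from the introduction. The $i$th lock opens only after one of its $m$ arms has shrunk to a single chip, which plays the role of the second leaf. The choice of this arm is the value $f(i)$. We show that the limited supply suffices if $f$ is balanced (Subsection~\ref{sec:protocol}). For the converse, we analyze the locks (Subsection~\ref{sec:locks}) and count the imported chips (Subsection~\ref{sec:counting}). The conclusion of each stage is recorded as a claim.

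\subsection{Building the Tree}\label{sec:building}

Let
\begin{align*}
L&=8n+2m+2, & Q&=(n+6)L,\\
E&=L(Q+1)+2(mn+1)L^2, & K&=E+4m(mn+1)L+1.
\end{align*}
The \textbf{trunk} is a path on $L$ vertices, whose \textbf{positions} from left to right are $-2m-1,\dots,8n$. The leftmost vertex is $r$. For $t\in[2m]$, the vertex at position $-t$ is $b_t$. The vertices at positions $4n,\dots,8n$ are
$$
q_1,\,p_1,s_1,z_1,\;q_2,\,p_2,s_2,z_2,\;\dots,\;q_n,\,p_n,s_n,z_n,\;q_{n+1}.
$$
The triple $p_i,s_i,z_i$ is the $i$th \textbf{lock}. For every vertex $v$ of $T$ we put $x(v)=\dist(r,v)-2m-1$. On the trunk, this is the position of $v$.

An \textbf{arm} is specified by a \textbf{base} $y$ on the trunk with $x(y)\ge4n$, a \textbf{type} $j\in[m]$, and a positive integer \textbf{size} $\sigma$. Its \textbf{spine} is a new path $u_0,\dots,u_D$, where $D=2K\sigma$ and $u_D$ is joined to $y$. For $t\ge1$ and $k\in[D]$, let
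$$
\pi_t(u_k)=\min\{k,\;x(u_k)+t+1\}.
$$
The arm is completed by attaching $\pi_j(u_k)-1$ new leaves to $u_k$ for each $k\in[D]$. The base is not part of the arm. The tree $T$ has the following $mn+1$ arms:
\begin{itemize}
\item for $i\in[n]$ and $j\in[m]$, an arm $A_{i,j}$ with base $p_i$, type $j$ and size $ja_i$;
\item an arm $A_0$ with base $q_1$, type $1$ and size $B+1$.
\end{itemize}

Let $M$ be the total number of vertices on the trunk and the spines. Finally, we attach leaves to the trunk. Every vertex of a lock gets one leaf, and every other trunk vertex gets $Q$ leaves. In addition, $b_t$ gets $K(S_{t+1}-S_t)$ \textbf{extra} leaves for $1\le t<2m$, and each of $r$, $b_{2m}$ and $q_{n+1}$ gets $nM^2$ extra leaves. The tree $T$ can be built in polynomial time and has the shape required in Theorem~\ref{thm:trees}.

\medskip

Let us record some properties of an arm. For $t\in[2m]$, its \textbf{$t$-slope} is the set of vertices $u_k$ with $k>x(u_k)+t+1$. As $x(u_k)=x(y)+D+1-k$, this inequality is equivalent to $k>K\sigma+(x(y)+t+2)/2$, where $0<x(y)+t+2\le L$. The \textbf{deep part} of the arm consists of $u_0,\dots,u_{D-L}$ and their leaves. Each of the other $L$ spine vertices has $\pi_j(u_k)\le 8n+L+m+1\le 2L$. This gives the following claim.

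\begin{claim}\label{claim:arm}
Every arm of size $\sigma$ has the following properties, for all $t\in[2m]$.
\begin{enumerate}
\item The $t$-slope is a subpath of the spine that ends at $u_D$. On it, $\pi_t=x+t+1$ and $\pi_{t+1}=\pi_t+1$. Off it, $\pi_t(u_k)=\pi_{t+1}(u_k)=k$.
\item The $t$-slope has at most $K\sigma$ vertices, and at least $K\sigma-2L$ of them are in the deep part.
\item At most $2L^2$ vertices of the arm are outside the deep part.
\end{enumerate}
\end{claim}

\subsection{Acquisition Protocol for a Balanced Map}\label{sec:protocol}

Suppose that $f$ is balanced. For trunk vertices $v\ne r$, define
$$
g(v)=\max\{1,\,x(v)+2\}\qquad\text{and}\qquad g^*(v)=1+\dist(v,q_{n+1}).
$$
Both values are at most $L$.

We start with some preparation. The vertex $r$ absorbs all its leaves, so its weight exceeds $M$ from now on. In each arm of type $j$, every $u_k$ with $k\ge1$ absorbs its $\pi_j(u_k)-1$ leaves off the spine. The vertices at positions $0,\dots,4n-1$ use their own leaves to reach the weights $g$. The vertex $p_1$ absorbs its leaf, and then $q_1$ and $p_1$ are raised to $g$ from $q_1$.

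Next we perform $n$ rounds. At the start of round $i$, the trunk from $b_{2m}$ to $p_i$ has weights $g$. The trunk vertices to the right of $p_i$, and their leaves, are untouched. The arms $A_{i',f(i')}$ with $i'<i$ are dead, and all other arms are as the preparation left them. Let $j=f(i)$, and let $u_0,\dots,u_D$ be the spine of $A_{i,j}$. The round has three steps.

\medskip

\noindent\emph{Step 1: supplying the arm.} We go through $t=1,\dots,2m-1$. When we come to $t$, the trunk from $b_t$ to $p_i$ has weights $x+t+1$, and $u_1,\dots,u_D$ have weights $\pi_{\max\{t,j\}}$. Take the path from $b_t$ to $p_i$ and, if $t\ge j$, extend it by the $t$-slope of $A_{i,j}$. Its weights strictly increase, and we raise each of them by one from $b_t$. By Claim~\ref{claim:arm}~(i), and since $w(b_{t+1})=1=x(b_{t+1})+t+2$, the weights are now as required for $t+1$.

\medskip

\noindent\emph{Step 2: emptying the arm.} The path that starts at $b_{2m}$ and runs through the $2m$-slope now has weights $x+2m+1$. From $b_{2m}$, raise the weight of each of its vertices to the distance of that vertex from $u_0$. Every other $u_k$ with $k\ge1$ already has weight $k$, so the path from $u_0$ to $r$ is a ramp. Let $g'=g$ if $i<n$, and $g'=g^*$ if $i=n$. Using Lemma~\ref{lem:ramps}~(ii), empty $u_0,\dots,u_{D-1}$, lower $u_D,p_i,q_i$ to $1,2,1$, and lower the trunk vertices strictly between $r$ and $q_i$ to $g'$.

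\medskip

\noindent\emph{Step 3: opening the lock.} Let $s_i$ absorb its leaf, move a chip from $p_i$ to $s_i$, and move the chip of $u_D$ to $p_i$. Now $q_i,p_i,s_i$ have weights $1,2,3$, and we raise them to $g'$ from $q_i$. Let $z_i$ absorb its leaf. If $i<n$, then let $p_{i+1}$ absorb its leaf too, and raise $z_i,q_{i+1},p_{i+1}$ from their weights $2,1,2$ to $g$, using the leaves of $q_{i+1}$. If $i=n$, then $z_n$ and $q_{n+1}$ already have the weights $g^*$.

\medskip

After round $n$, the trunk without $r$ has weights $g^*$. So every base has weight at most $4n+1$, while its neighbour in any surviving arm has weight at least $4n+3$. Consider the tree formed by the trunk without $r$ and, for each surviving arm, its $j$-slope, where $j$ is the type of that arm. The weights on this tree strictly increase away from $q_{n+1}$. Raising from $q_{n+1}$, we give weight $k$ to each of its spine vertices $u_k$, and weight $D^*+g^*(v)$ to each of its trunk vertices $v$, where $D^*$ is the largest value of $D$ over all arms. The living vertices now form an ascending tree rooted at $r$, and Lemma~\ref{lem:ramps}~(iii) completes the protocol.

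It remains to check that no vertex runs out of leaves. For $t<2m$, Claim~\ref{claim:arm}~(ii) and the balance of $f$ show that $b_t$ spends at most
$$
nL+K\sum_{i:f(i)\le t}a_if(i)=nL+KB\sum_{j\le\min\{t,m\}}j=nL+K(S_{t+1}-S_t)
$$
leaves. The vertex $b_{2m}$ spends at most $M^2$ leaves per round, and $q_{n+1}$ spends at most $M^2$ in total. Each of $q_1,\dots,q_n$ spends at most $6L$, and each vertex at a position $0,\dots,4n-1$ spends at most $L$. We have proved one direction of the reduction.

\begin{claim}\label{claim:complete}
If there is a balanced map, then $a_u(T)=1$.
\end{claim}

\subsection{Opening a Lock}\label{sec:locks}

For the rest of this section, fix an arbitrary successful protocol on $T$. We assume nothing about where it gathers the chips. The $i$th lock \textbf{opens} with the first move along one of the edges $p_is_i$ and $s_iz_i$, and every lock must open at some point. An arm is \textbf{cleared} once its deep part is dead.

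Let $y$ be the sender of the move that opens the $i$th lock. Before this move, $w(s_i)\le2$, and the two components of $T-s_i$ that meet the trunk hold all their original chips. Each of them has more than $Q$ chips. By Lemma~\ref{lem:basic}~(i), $y$ survives the move. Since $s_i$ is the sender or the receiver, $y$ has weight exactly $2$ before the move and $1$ after it.

Right after the move, Lemma~\ref{lem:basic}~(iii) applies to $y$, so two components of $T-y$ hold at most one chip each. If $y$ is $s_i$ or $z_i$, then $T-y$ has three components, and the two that meet the trunk hold at least $Q-2\ge2$ chips each. This is impossible, so $y=p_i$.

Neither of the two components contains $s_i$, and at most one of them is the leaf of $p_i$. So one of them is an arm $A_{i,j}$, or is the component that contains $q_i$ and hence $A_0$. By Lemma~\ref{lem:basic}~(i), its chip, if there is one, lies on a neighbour of $p_i$. We arrive at the following claim.

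\begin{claim}\label{claim:lock}
When the $i$th lock opens, at least one of the arms $A_0,A_{i,1},\dots,A_{i,m}$ is cleared.
\end{claim}

\subsection{Counting Imported Chips}\label{sec:counting}

Stop the protocol when the $n$th lock opens. Let $\A$ be the set of arms that are cleared at this moment, and write $j(A)$ and $\sigma(A)$ for the type and size of an arm $A$.

The \textbf{rank} of a chip in the slot $(v,k)$ is $k-x(v)$. A move increases $k$ by at least one and $x$ by at most one, so ranks never decrease. Fix $t\in[2m]$. We say that an arm \textbf{imports} a chip if the chip starts outside the deep part of that arm and, by the time we stop, visits this deep part with rank at most $t+1$.

Let $A\in\A$ have type $j<t$ and size $\sigma$. Apply Lemma~\ref{lem:pyramid} to its spine, with $\ell=D-L$ and $h_k=\pi_t(u_k)$. A chip in a marked slot has rank at most $t+1$. Of the chips provided by the lemma, at most $\sum_{k=1}^\ell(\pi_j(u_k)-1)$ start in the deep part. By Claim~\ref{claim:arm}, the number of chips that $A$ imports is therefore at least
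\begin{equation}\label{eq:demand}
\sum_{k=1}^{D-L}\big(\pi_t(u_k)-\pi_j(u_k)\big)\ge(t-j)(K\sigma-2L).
\end{equation}

Now we bound the supply. A chip that travels from a deep part to the trunk arrives with height more than $L$, and so with rank more than $L-8n>t+1$. Hence no chip is imported by two arms, and no imported chip starts in any deep part. A chip that starts on a leaf of $r$, or on a leaf of $b_{t'}$ with $t'\ge t$, has rank at least $t+2$ after its first move, so it is not imported. Chips from the leaves of $q_{n+1}$ have not reached any arm, because the $n$th lock has only just opened.

By Claim~\ref{claim:arm}~(iii), at most $E$ vertices are neither in a deep part nor extra leaves. The only other possible origins of imported chips are the extra leaves of $b_1,\dots,b_{t-1}$, and there are $KS_t$ of those. Summing~(\ref{eq:demand}) over the arms, we obtain
$$
K\sum_{A\in\A}\sigma(A)\,(t-j(A))_+\le KS_t+E+4m(mn+1)L<K(S_t+1).
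$$
As the sum and $S_t$ are integers, we get the next claim.

\begin{claim}\label{claim:budget}
For every $t\in[2m]$ we have $\sum_{A\in\A}\sigma(A)\,(t-j(A))_+\le S_t$.
\end{claim}

Since $S_2=B$, the case $t=2$ shows that $A_0\notin\A$. By Claim~\ref{claim:lock}, some arm $A_{n,j}$ belongs to $\A$. For $t=2m$, inequality~(\ref{eq:demand}) shows that this arm imports at least $K-2L>E$ chips. One of them must start on an extra leaf of some $b_{t'}$, and on its way it has crossed the first $n-1$ locks. So all locks are open when we stop.

By Claim~\ref{claim:lock} again, for each $i\in[n]$ we can choose $f(i)\in[m]$ with $A_{i,f(i)}\in\A$. This arm has type $f(i)$ and size $a_if(i)$. Claim~\ref{claim:budget} and Lemma~\ref{lem:balanced} now give the other direction.

\begin{claim}\label{claim:sound}
If $a_u(T)=1$, then there is a balanced map.
\end{claim}

Theorem~\ref{thm:trees} follows from Claims~\ref{claim:complete} and~\ref{claim:sound}.

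\section{The proof of Theorem~\ref{thm:four}}\label{sec:four}

Fix a graph $G$ with $\Delta(G)\le4$ and a protocol on $G$, which need not be successful.

\subsection{Big Picture}

Balls in $G$ may grow exponentially, so Lemma~\ref{lem:growth} cannot be applied to $G$ directly. However, a vertex weakens two of its neighbours just to reach weight $3$, and this leaves little room for branching. The difficulty is that a weakened neighbour may recover, as in the example from the introduction. We therefore split the history of each vertex into lives, and transfer the protocol to a graph whose nodes are lives (Subsection~\ref{sec:lives}). This graph consists of paths and cycles, together with thin trees that may hang from them (Subsection~\ref{sec:structure}). We then use Lemma~\ref{lem:growth} twice: once to cut the trees to bounded depth, and once on what remains (Subsection~\ref{sec:bounding}).

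\subsection{Building the Graph of Lives}\label{sec:lives}

A \textbf{life} of a vertex $v$ is a maximal time interval during which $w(v)\ge2$. It begins when $v$ has weight $1$ and receives a chip, and the sender of that chip dies. So once the $k$th life of $v$ has begun, at least $k$ neighbours of $v$ are dead. In particular, $v$ has at most four lives, and it has at most three living neighbours during any of them.

A move is \textbf{light} if its sender has weight at most $2$, and \textbf{heavy} otherwise. A light move kills its sender or ends a life of its sender, so each vertex sends at most five light moves. Both ends of a heavy move have weight at least $3$ before it and at least $2$ after it. A heavy move thus takes place within one life of the sender and one life of the receiver.

Let $H$ be the graph whose \textbf{nodes} are the lives during which the weight reaches $3$. Two nodes are adjacent if some heavy move takes place between them. Give each node the stack of its vertex while the life lasts, and an empty stack at all other times. Heavy moves then become moves in $H$. We account for the other changes by creating two chips when a life begins, creating one chip for each light move received during it, and discarding two chips when it ends. A node has at most $3\cdot4$ neighbours, and at most $2+3\cdot5$ chips are created at it. In summary, we have the following.

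\begin{claim}\label{claim:process}
The protocol induces an open process on $H$ in which at most $17$ chips are created at each node. Moreover, $\Delta(H)\le12$, and every weight of at least $3$ that occurs in $G$ also occurs in $H$.
\end{claim}

\subsection{The Structure of the Graph of Lives}\label{sec:structure}

A node is \textbf{primary} if it is the first life of its vertex, and \textbf{secondary} otherwise. Let $H_1$ and $H_2$ be the subgraphs of $H$ induced by the primary and the secondary nodes, respectively.

For a node $\alpha$, let $\tau(\alpha)$ be the time of the move that first brings the weight to $3$ during $\alpha$. We call the sender of this move the \textbf{donor} of $\alpha$. All heavy moves involving $\alpha$ happen after $\tau(\alpha)$. The move at time $\tau(\alpha)$ is light, so it kills the donor or ends one of its lives. Consequently,
\begin{equation}\label{eq:donor}
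\begin{gathered}
\text{any life of the donor of $\alpha$ that is adjacent to $\alpha$}\\
\text{is secondary and begins after $\tau(\alpha)$.}
\end{gathered}
\end{equation}

Let $\alpha$ be a primary node. Its vertex has at most three living neighbours during $\alpha$, and one of them is the donor. By~(\ref{eq:donor}), $\alpha$ has at most two primary neighbours.

Next, join two vertices of $G$ if they have secondary lives that are adjacent in $H$. Each vertex has at most two living neighbours once its second life has begun, so this auxiliary graph has maximum degree at most $2$. Each vertex has at most three secondary lives. Hence a ball of radius $R$ in $H_2$ has at most $3(2R+1)$ nodes.

Finally, order the nodes of $H$ by listing the primary ones first, and then the secondary ones by increasing $\tau$. We show that a secondary node $\beta$ has at most one neighbour that precedes it. During $\beta$, its vertex has at most two living neighbours: the donor $u$, and possibly another vertex $u'$. By~(\ref{eq:donor}), every life of $u$ adjacent to $\beta$ comes after $\beta$ in the order. The earliest life of $u'$ adjacent to $\beta$, if there is one, is in progress at some time after $\tau(\beta)$. All later lives of $u'$ are therefore secondary and begin after $\tau(\beta)$, so they do not precede $\beta$. This leaves only one candidate, as required.

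Now take a component of $H_2$ with $k$ nodes. Charge each edge of $H$ that meets this component to the end that comes later in the order. That end lies in the component, and no node is charged twice. So there are at most $k$ such edges, and at least $k-1$ of them lie inside the component. We have established the following properties.

\begin{claim}\label{claim:structure}
The graph $H$ satisfies the following.
\begin{enumerate}
\item $\Delta(H_1)\le2$.
\item Every ball of radius $R$ in $H_2$ has at most $3(2R+1)$ nodes.
\item Every component of $H_2$ is joined to $H_1$ by at most one edge.
\end{enumerate}
\end{claim}

\subsection{Bounding the Weights}\label{sec:bounding}

Let $h_1=10^5$. Call a node \textbf{remote} if there is no primary node within distance $3h_1$ of it in $H$. The ball of radius $3h_1$ around a remote node is a ball in $H_2$. By Claims~\ref{claim:process} and~\ref{claim:structure}~(ii), at most $N_1=51(6h_1+1)$ chips are created in this ball, and $N_1^2<10^{15}=h_1^3$.

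By Lemma~\ref{lem:growth}, at most $N_1$ different chips ever visit a given remote node, so its weight never exceeds $N_1$. The visits of any one chip take place at different heights, so each chip visits the node at most $N_1$ times. This proves the next claim.

\begin{claim}\label{claim:remote}
A remote node always has weight at most $N_1$, and it is the sender of fewer than $10^{15}$ moves.
\end{claim}

Let $H'$ be obtained from $H$ by deleting the remote nodes. We restrict the open process to $H'$ as follows. A move from a remote node into $H'$ counts as the creation of a new chip, and a move from $H'$ to a remote node counts as discarding a chip. The weights on $H'$ are unchanged. By Claims~\ref{claim:process} and~\ref{claim:remote}, at most $17+12\cdot10^{15}<2\cdot10^{16}$ chips are created at each node of $H'$.

The \textbf{cluster} of a primary node $\alpha$ consists of $\alpha$ and all nodes of $H'$ that lie in components of $H_2$ joined to $\alpha$. By Claim~\ref{claim:structure}~(iii), the clusters partition the nodes of $H'$. Moreover, every secondary node in the cluster of $\alpha$ is within distance $3h_1$, in $H_2$, of a neighbour of $\alpha$. So a cluster has at most
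$$
1+12\cdot3(6h_1+1)<2.2\cdot10^7
$$
nodes. Every edge between two clusters belongs to $H_1$. By Claim~\ref{claim:structure}~(i), a ball of radius $R$ in $H'$ therefore meets at most $2R+1$ clusters.

Let $h_2=10^{49}$. The number of chips created within distance $3h_2$ of any node of $H'$ is at most
$$
N_2=(6h_2+1)\cdot(2.2\cdot10^7)\cdot(2\cdot10^{16})<3\cdot10^{73},
$$
and $N_2^2<10^{147}=h_2^3$. By Lemma~\ref{lem:growth}, no node of $H'$ ever has weight more than $N_2$. Together with Claims~\ref{claim:process} and~\ref{claim:remote}, this shows that all weights in $G$ stay below $C=10^{74}$. Since the total weight is $|V(G)|$, at least $|V(G)|/C$ vertices keep a positive weight, and Theorem~\ref{thm:four} is proved.

\begin{thebibliography}{9}

\bibitem{GJ} M.R.~Garey and D.S.~Johnson, \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}, Freeman, San Francisco, 1979.

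\bibitem{GKP} K.~Georgiou, S.~Kundu, and P.~Pra\l{}at, The unit acquisition number of binomial random graphs, arXiv:2006.13294.

\bibitem{GK} C.~Greene and D.J.~Kleitman, Longest chains in the lattice of integer partitions ordered by majorization, \emph{European J. Combin.} \textbf{7} (1986), 1--10.

\bibitem{JRWW} F.~Johnson, A.~Raleigh, P.S.~Wenger, and D.B.~West, The unit acquisition number of a graph, arXiv:1711.02696.

\bibitem{LS} D.~Lampert and P.~Slater, The acquisition number of a graph, \emph{Congr. Numer.} \textbf{109} (1995), 203--210.

\bibitem{LPWWW} T.D.~LeSaulnier, N.~Prince, P.S.~Wenger, D.B.~West, and P.~Worah, Total acquisition in graphs, \emph{SIAM J. Discrete Math.} \textbf{27} (2013), 1800--1819.

\bibitem{SW} P.~Slater and Y.~Wang, Some results on acquisition numbers, \emph{J. Combin. Math. Combin. Comput.} \textbf{64} (2008), 65--78.

\bibitem{Wen} P.S.~Wenger, Fractional acquisition in graphs, \emph{Discrete Appl. Math.} \textbf{178} (2014), 142--148.

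\end{thebibliography}

\end{document}
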